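\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[Taut foliations and faithful actions on leaf spaces]
{Taut foliations with branching\\
and faithful actions on leaf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}
\maketitle

\begin{abstract}
Kano used the universal circle to prove that, when a leafwise hyperbolic
taut foliation of a closed $3$-manifold $M$ has branching, $\pi_1(M)$ acts
faithfully on the leaf space of the lifted foliation. We give a short proof
from the displacement formula for an isometry of the hyperbolic plane.
A variant of the argument removes the hyperbolicity hypothesis for
foliations of class $C^2$.
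\end{abstract}

\section{Introduction}

In this article $M$ denotes a closed oriented $3$-manifold and $\F$ a
transversely oriented codimension one foliation of $M$. We always take $\F$
to be {\it taut}: some closed transversal meets all of its leaves. Except in
Section 4, we also take it to be {\it leafwise hyperbolic}: $M$ carries a
Riemannian metric for which every leaf has curvature $-1$. As in Candel's
uniformization theorem \cite{can}, the leaves are smooth, but their tangent
planes and the metric need only vary continuously in the transverse
direction.

Lift $\F$ to a foliation $\tF$ of the universal cover $\tM$, and let $L$ be
the space of leaves of $\tF$. Deck transformations permute these leaves,
which gives the {\it natural action} of $\pi_1(M)$ on $L$. The foliation has
{\it branching} when $L$ fails to be Hausdorff. Our purpose is to give an
elementary proof of the following theorem of Kano \cite[Theorem 3.2]{kano}.

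\vspace{9pt}
\noindent
{\bf Theorem 3.2.}\
{\it When $\F$ has branching, only the identity of $\pi_1(M)$ acts trivially
on $L$.}
\vspace{9pt}

Fibrations over the circle show that the conclusion can fail without
branching. Earlier, Calegari and Dunfield \cite[Theorem 7.10]{cd} had
obtained a faithful action after modifying the foliation. Kano's proof, the
only previous one we know, relies on their construction of Thurston's
universal circle. It needs the density of markers, leftmost sections,
turning points and the circular order on special sections, and with these it
produces three fixed points on the ideal boundary of one leaf.

The proof given here uses no ideal boundaries. Suppose that
$\alpha\ne1$ fixes every leaf, and that leaves $\nu_n$ converge to both
$\lambda$ and $\mu$. Points of $\nu_n$ that converge to a point of $\lambda$
or of $\mu$ are moved a bounded distance by $\alpha$, so they stay near the
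axis of $\alpha$ in $\nu_n$. Modulo $\alpha$ this axis is a circle of bounded
length. The two sequences of points therefore stay a bounded leafwise
distance apart modulo $\alpha$, which forces $\lambda=\mu$. Apart from the
use of charts, the one input from foliation theory is Novikov's theorem,
which already underlies the description of $L$ as a $1$-manifold.

The same distance bound can be derived from Stokes' theorem. This gives a
statement that we have not found in the literature.

\vspace{9pt}
\noindent
{\bf Theorem 4.1.}\
{\it For taut foliations of class $C^2$, Theorem 3.2 holds without leafwise
hyperbolicity.}
\vspace{9pt}

Section 2 contains a standard lemma on distances in leaves, and Section 3
proves Theorem 3.2. Section 4 proves Theorem 4.1 and is not needed for
Theorem 3.2.

\section{Leafwise distance}

Lift the metric to $\tM$ and write $\rho$ for its distance function. Closed
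$\rho$-balls are compact because $M$ is. For two points on one leaf of $\tF$,
write $d$ for their distance within that leaf. The leaves are complete, and
$\rho\le d$. By a {\it box} we mean an open foliated chart
$D^2\times(-1,1)$ of $\tM$ whose plaques $D^2\times\{t\}$ have uniformly
bounded $d$-diameter. Every point lies in a box.

Novikov's theorem says that the leaves of a taut foliation are
$\pi_1$-injective and that its closed transversals are not null-homotopic
(\cite{nov}; see \cite{sol} for low regularity, and also
\cite[Chapter 4]{book}). We use it in the following familiar form:
\begin{enumerate}
\item[(N)] {\it Each leaf of $\tF$ is simply connected and meets each box in
at most one plaque.}
\end{enumerate}
In particular, the transverse coordinate of a box is a chart of $L$. Thus, if
$\nu_n\to\lambda$ in $L$ and $x\in\lambda$, there are points $x_n\in\nu_n$
with $x_n\to x$.

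The next lemma is folklore. Arguments of this kind relate leafwise distance
to the Hausdorff property in Fenley \cite{fen} and Calegari
\cite[\S2.2]{cal}.

\begin{lem}\label{dist}
Let $x_n\to x$ and $y_n\to y$ in $\tM$, where $x_n$ and $y_n$ lie on a common
leaf for each $n$. Then $x$ and $y$ lie on a common leaf if and only if the
sequence $d(x_n,y_n)$ is bounded.
\end{lem}

\begin{proof}
If $x$ and $y$ lie on a common leaf, join them by a chain of overlapping
plaques in boxes $U_1,\dots,U_m$. For large $n$, the plaque of $U_1$ through
$x_n$ continues along these boxes to a plaque of $U_m$. Also $y_n\in U_m$ for
large $n$, so by (N) this last plaque contains $y_n$. Hence $d(x_n,y_n)$ is
bounded by the sum of the diameter bounds for the $m$ boxes.

Conversely, if $d(x_n,y_n)$ is bounded, join $x_n$ to $y_n$ by leafwise paths
$c_n:[0,1]\to\tM$ of uniformly bounded speed. By the Arzel\`a--Ascoli theorem,
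a subsequence converges uniformly to a path $c$ from $x$ to $y$. In any box,
the transverse coordinate is locally constant along each $c_n$, and hence
along $c$. So $c$ stays in one leaf.
\end{proof}

\section{Faithfulness of the action}

By (N), every leaf of $\tF$ is isometric to the hyperbolic plane. Since $M$
is compact, there is $\epsilon>0$ such that $\rho(z,\alpha(z))\ge\epsilon$
for all $z\in\tM$ and all $\alpha\ne1$ in $\pi_1(M)$. If such an $\alpha$
fixes a leaf $\nu$, it acts on $\nu$ as an orientation preserving isometry
moving every point by at least $\epsilon$. It is therefore hyperbolic, as
observed in \cite[\S3]{kano}, and its translation length $\ell$ is at least
$\epsilon$. If $A\subset\nu$ is its axis, then
\begin{equation}\label{disp}
\sinh\frac{d(z,\alpha(z))}{2}=\sinh\frac{\ell}{2}\,\cosh d(z,A)
\qquad(z\in\nu).
\end{equation}
This is classical \cite[\S7.35]{bea}: in the upper half-plane with
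$\alpha(z)=e^{\ell}z$, both sides equal
$\sinh(\ell/2)\,|z|/\operatorname{Im}z$.

The theorem rests on the following lemma. It contains
\cite[Lemma 3.1]{kano}, where a whole interval of leaves is assumed to be
fixed.

\begin{lem}\label{key}
Let a sequence $\nu_n$ in $L$ converge both to $\lambda$ and to $\mu$. If a
nontrivial $\alpha\in\pi_1(M)$ fixes $\lambda$, $\mu$ and every $\nu_n$, then
$\lambda=\mu$.
\end{lem}

\begin{proof}
Choose $x_n,y_n\in\nu_n$ with $x_n\to x\in\lambda$ and $y_n\to y\in\mu$. Since
$\alpha(x)\in\lambda$ and $\alpha(y)\in\mu$, Lemma \ref{dist} gives a constant
$C$ such that
\[
d(x_n,\alpha(x_n))\le C,\qquad d(y_n,\alpha(y_n))\le C
\qquad\text{for all }n.
\]
So the translation length of $\alpha$ on $\nu_n$ lies in $[\epsilon,C]$. By
\eqref{disp}, both $x_n$ and $y_n$ are within distance $R$ of the axis of
$\alpha$ in $\nu_n$, where $\cosh R=\sinh(C/2)/\sinh(\epsilon/2)$. Any point
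of this axis can be moved to within $C$ of any other by a power of $\alpha$.
Hence there are integers $k_n$ with
\[
d(x_n,\alpha^{k_n}(y_n))\le 2R+C.
\]

The points $y_n$ and $\alpha^{k_n}(y_n)$ thus all lie in one compact subset
of $\tM$. Deck transformations act properly discontinuously, so after passing
to a subsequence $\alpha^{k_n}$ is a single element $\alpha^k$. By Lemma
\ref{dist}, $x$ and $\alpha^k(y)$ lie on a common leaf. That is,
$\lambda=\alpha^k(\mu)=\mu$.
\end{proof}

\begin{thm}[Kano]\label{main}
Let $\F$ be a transversely oriented, leafwise hyperbolic, taut foliation of a
closed oriented $3$-manifold $M$. When $\F$ has branching, only the identity
of $\pi_1(M)$ acts trivially on the leaf space $L$ of $\tF$.
\end{thm}

\begin{proof}
Since $L$ is first countable and not Hausdorff, some sequence in $L$ has two
distinct limits. By Lemma \ref{key}, no nontrivial element fixes all the
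terms and both limits.
\end{proof}

\section{Foliations without leafwise hyperbolicity}

In this section $\F$ is taut and of class $C^2$, and the metric on $M$ is
arbitrary. Section 2 still applies, since it made no use of curvature. We
need three further classical facts (see \cite[Chapter 4]{book}).
\begin{enumerate}
\item[1.] If some leaf is a sphere, then $\F$ is the product foliation of
$S^2\times S^1$ (Reeb stability).
\item[2.] Otherwise $\pi_2(M)=0$ and the leaves of $\tF$ are planes
(Novikov \cite{nov}).
\item[3.] There is a closed $2$-form $\omega$ on $M$ that is positive on the
leaves (Sullivan \cite{sul}).
\end{enumerate}
Our use of $\omega$ is modelled on the usual proof, by Stokes' theorem, that
such a form excludes Reeb components.

\begin{thm}\label{general}
Let $\F$ be a transversely oriented taut foliation of class $C^2$ of a closed
oriented $3$-manifold $M$. If $\F$ has branching, then $\pi_1(M)$ acts
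faithfully on $L$.
\end{thm}

\begin{proof}
Take $\nu_n\in L$ with distinct limits $\lambda$ and $\mu$, and suppose that
$\alpha\ne1$ fixes every leaf. Branching rules out the product foliation, so
the leaves of $\tF$ are planes. On each of them $\langle\alpha\rangle$ acts
freely, properly discontinuously and preserving orientation. Hence $\alpha$
has infinite order, and each leaf $\nu$ projects to an open annulus
$\bar\nu=\nu/\langle\alpha\rangle$ in $N=\tM/\langle\alpha\rangle$. Since
$\pi_1(N)\cong\mathbb{Z}$ and $\pi_2(N)=0$, we have $H_2(N)=0$. So the lift of
$\omega$ to $N$ is exact, say with primitive $\eta$.

Choose essential simple closed curves $a\subset\bar\lambda$ and
$b\subset\bar\mu$ of class $C^2$. They are disjoint. Their holonomy is
trivial, being given by germs of $\alpha^{\pm1}$ on $L$. Thin transverse
annuli through $a$ and $b$ are therefore foliated by circles. For large $n$
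this gives disjoint essential simple closed curves $a_n,b_n\subset\bar\nu_n$,
with $a_n\to a$ and $b_n\to b$ in the $C^1$ topology. They cobound a compact
annulus $S_n\subset\bar\nu_n$, and by Stokes' theorem
\[
\int_{S_n}\omega\le\Bigl|\int_{a_n}\eta\Bigr|+\Bigl|\int_{b_n}\eta\Bigr|,
\]
which is bounded in $n$.

Let $c_n$ be a shortest arc in $\bar\nu_n$ from $a_n$ to $b_n$, and let $r_n$
be its length. This arc lies in $S_n$. Consider the open leafwise unit balls
centered on $c_n$ at distances $1,3,\dots,2\lfloor r_n/2\rfloor-1$ from $a_n$.
They are pairwise disjoint and miss $a_n\cup b_n$, so they lie in $S_n$. By
compactness of $M$, the integral of $\omega$ over a leafwise unit ball has a
uniform positive lower bound. Hence $r_n$ is bounded.

Lift the arcs $c_n$ to $\tM$ with initial points in a fixed compact set.
Along a subsequence their two endpoints converge to points over $a$ and $b$,
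that is, to points of $\lambda$ and $\mu$. Lemma \ref{dist} gives
$\lambda=\mu$, a contradiction.
\end{proof}

\begin{rem}
In Theorem \ref{general} it is not enough to assume that $\F$ has no Reeb
components. Foliate $T^2$ by two Reeb annuli and take the product with $S^1$.
The resulting foliation of $T^3$ is transversely oriented, has no Reeb
component and has branching, yet the class of the $S^1$ factor acts trivially
on $L$.
\end{rem}

\end{document}
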